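\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\ZPP}{\ensuremath{\mathbf{ZPP}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\E}{\mathbb{E}}
\title{\bf A Lower Bound of 72/71 for Approximating\\ the Shortest Superstring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Shortest Superstring problem is \NP-hard to approximate within any factor below $72/71$. For the Maximal Compression problem and the Maximum Asymmetric Traveling Salesperson (MAX-ATSP) problem we obtain the bound $69/68$. The previous bounds, due to Karpinski and Schmied, were $333/332$ and $204/203$. If $\NP\neq\ZPP$, our bounds rise to $61/60$ and $55/54$. The reduction encodes any system of linear equations mod $2$ with two or three variables per equation and four occurrences per variable, and it spends no strings on the equations with two variables. We combine it with new hardness results for such systems.
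\end{abstract}

\section{Introduction}

The \textbf{Shortest Superstring problem} asks for a shortest string that contains each of a given set of strings. It is a basic model of sequence assembly. Blum et al.~\cite{BJL94} gave the first constant approximation ratio, namely $3$. A long series of improvements led to $2.466$~\cite{EMV23} and $7/3$~\cite{CKMS26}, and a recent preprint reaches $2$~\cite{OAI26}.

The known lower bounds are much closer to $1$. The problem is APX-hard~\cite{BJL94}. Explicit bounds were given by Ott~\cite{O99} ($17246/17245$), Vassilevska~\cite{V05} ($1217/1216$), and Karpinski and Schmied~\cite{KS11} ($333/332$). The last of these has remained the best published bound (see~\cite{YS26}). We prove \NP-hardness for every factor below $72/71$ $(1.01408)$. Assuming $\NP\neq\ZPP$, we also exclude the factor $61/60$ $(1.01666)$. For strings of length at most four, we prove \NP-hardness below $120/119$.

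\medskip\noindent
\textbf{Maximal Compression problem.} Here a superstring is measured by the number of letters that it saves compared with the concatenation of the input. The ratio $3/2$ is achievable~\cite{KLSS05}. The successive lower bounds were $11217/11216$~\cite{O99}, $1072/1071$~\cite{V05} and $204/203$~\cite{KS11}. We obtain $69/68$ $(1.01470)$, and $55/54$ $(1.01851)$ if $\NP\neq\ZPP$.

\medskip\noindent
\textbf{MAX-ATSP problem.} The task is to find a heaviest Hamiltonian cycle in a complete directed graph with nonnegative weights. This generalizes Maximal Compression, and the bounds $3/2$ and $204/203$ apply to it as well. So do our bounds $69/68$ and $55/54$.

\section{Preliminaries}

The \emph{overlap} of an ordered pair of distinct strings is the longest suffix of the first that is a prefix of the second. The \emph{orbit size} of a letter is its total number of occurrences in the input strings. We only consider sets in which no string is a substring of another.

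\begin{definition}
For a set $\cS$ of strings, $\opt(\cS)$ is the minimum length of a common superstring, and $\comp(\cS)=\sum_{s\in\cS}|s|-\opt(\cS)$ is the maximal compression.
\end{definition}

\noindent
It is well known that $\comp(\cS)$ is the maximum, over all orderings of $\cS$, of the total length of the overlaps of consecutive strings~\cite{BJL94}. Constants hidden in $O(\cdot)$ are absolute, and those in $O_K(\cdot)$ depend only on $K$.

\section{Related Work}

The result that we improve is the following.

\begin{theorem}[\cite{KS11}]
For every $\epsilon>0$, it is \NP-hard to approximate Shortest Superstring within $333/332-\epsilon$ and Maximal Compression within $204/203-\epsilon$. This holds for strings of length at most four and orbit sizes at most eight.
\end{theorem}

\noindent
Two known reductions transfer such bounds to other problems.

\begin{fact}[\cite{V05}]\label{f:bin}
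An $\alpha$-approximation for Shortest Superstring over a binary alphabet yields one over every alphabet.
\end{fact}

\begin{fact}[see \cite{KLSS05,KS11}]\label{f:atsp}
An $\alpha$-approximation for MAX-ATSP yields one for Maximal Compression.
\end{fact}

\subsection{Hybrid Problem}

\begin{definition}
An instance $\cH$ of the Hybrid problem is a list of linear equations mod~$2$, each with two or three distinct variables. We write $n$ for the number of variables, $m_2$ and $m_3$ for the numbers of equations of the two kinds, and $u(\cH)$ for the minimum number of equations violated by an assignment. We call $\cH$ \emph{$4$-regular} if each variable occurs in exactly four equations.
\end{definition}

\noindent
The \emph{incidence graph} of $\cH$ joins each variable to the equations containing it. Let $\kappa(\cH)$ be the maximum number of edge-disjoint cycles in this graph. This quantity will be an error term, and it is negligible when short cycles are rare.

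The reduction in~\cite{KS11} starts from the instances of Berman and Karpinski~\cite{BK99}. These have three occurrences per variable, $n=42\nu$ and $m_3=2\nu$, and it is \NP-hard to distinguish $u\le\epsilon\nu$ from $u\ge(1-\epsilon)\nu$. They are obtained by replacing each variable of a hard system by an \emph{amplifier}, a graph of equality constraints on \emph{contact} and \emph{checker} variables. Other amplifiers appear in~\cite{CC03,L12,KLS15}. Like these papers, we start from H{\aa}stad's theorem.

\begin{theorem}[\cite{H01}; in this form {\cite[Theorem 2]{CC03}}]\label{t:hastad}
For every $\delta\in(0,1/4)$ there is a $d$ with the following property. Let $\cE$ be a system of $m$ linear equations mod $2$, each with three distinct variables, in which every variable occurs exactly $d$ times. It is \NP-hard to distinguish $u(\cE)\le\delta m$ (the YES case) from $u(\cE)\ge(1/2-\delta)m$ (the NO case).
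\end{theorem}

\noindent
Let $V$ be the set of variables of $\cE$. Using values $\pm1$, write the equation $e$ as $\sigma_e\prod_{v\in e}\xi_v=1$. In the NO case we have
\begin{equation}\label{e:bias}
\Big|\sum_{e\in\cE}\sigma_e\prod_{v\in e}\tau_v\Big|\le 2\delta m
\qquad\text{for all }\tau\in[-1,1]^V.
\end{equation}
Indeed, the sum is at most $2\delta m$ on $\{\pm1\}^V$, it is multilinear, and it changes sign with $\tau$.

\section{Our Contribution}

Our reduction applies to all $4$-regular instances.

\begin{theorem}\label{t:red}
Let $\cH$ be a $4$-regular instance of the Hybrid problem, and put $u=u(\cH)$ and $\kappa=\kappa(\cH)$. In polynomial time one can construct an integer $\ell$ and sets of strings $\cS_\cH$ and $\cS'_\cH$ such that
\begin{enumerate}
\item[$(i)$] $\big|\opt(\cS_\cH)/\ell-(3n+2m_3+\tfrac u2)\big|\le4\kappa$;
\item[$(ii)$] $\big|\comp(\cS_\cH)/\ell-(3n+\tfrac32m_3-\tfrac u2)\big|\le4\kappa$;
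\item[$(iii)$] $\big|\opt(\cS'_\cH)-(5n+\tfrac72m_3+\tfrac u2)\big|\le6\kappa$, all strings in $\cS'_\cH$ have length at most four, and all orbit sizes in $\cS'_\cH$ are at most nine.
\end{enumerate}
\end{theorem}

\noindent
We supply two families of hard instances. The first has a quarter as many variables per violated equation as the family of~\cite{BK99}.

\begin{theorem}\label{t:det}
Let $\epsilon>0$. For $4$-regular instances with $n=21\nu$, $m_2=36\nu$, $m_3=4\nu$ and $\kappa\le\epsilon\nu$, it is \NP-hard to distinguish $u\le\epsilon\nu$ from $u\ge(2-\epsilon)\nu$.
\end{theorem}

\begin{theorem}\label{t:rand}
Let $\epsilon>0$. There is a randomized polynomial time algorithm that, given a Boolean formula, either reports failure or outputs a $4$-regular instance with $n=24\nu$, $m_2=27\nu$, $m_3=14\nu$ and $\kappa\le\epsilon\nu$. If the formula is satisfiable, every instance that it outputs has $u\le\epsilon\nu$. Otherwise, with probability at least $1/2$, it outputs an instance with $u\ge3.383\,\nu$.
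\end{theorem}

\noindent
The approximation lower bounds follow by substitution.

\begin{corollary}\label{c:det}
For every $\epsilon>0$, it is \NP-hard to approximate
\begin{enumerate}
\item[$(i)$] Shortest Superstring within $72/71-\epsilon$, even over a binary alphabet;
\item[$(ii)$] Maximal Compression and MAX-ATSP within $69/68-\epsilon$;
\item[$(iii)$] Shortest Superstring within $120/119-\epsilon$ for strings of length at most four and orbit sizes at most nine.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:red} to the instances of Theorem~\ref{t:det}, taken with a small parameter $\epsilon'$. Up to errors $O(\epsilon'\nu)$, the first case gives
\[
\opt(\cS_\cH)/\ell\le71\nu,\qquad \comp(\cS_\cH)/\ell\ge69\nu,\qquad \opt(\cS'_\cH)\le119\nu,
\]
and the second gives
\[
\opt(\cS_\cH)/\ell\ge72\nu,\qquad \comp(\cS_\cH)/\ell\le68\nu,\qquad \opt(\cS'_\cH)\ge120\nu.
\]
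Facts~\ref{f:bin} and~\ref{f:atsp} give the remaining claims.
\end{proof}

\begin{corollary}\label{c:rand}
Unless $\NP=\ZPP$, no polynomial time algorithm approximates Shortest Superstring within $61/60$, or Maximal Compression or MAX-ATSP within $55/54$.
\end{corollary}

\begin{proof}
With Theorem~\ref{t:rand}, the same computation gives ratios arbitrarily close to
\[
\frac{100+1.6915}{100}>\frac{61}{60}
\qquad\text{and}\qquad
\frac{93}{93-1.6915}>\frac{55}{54}.
\]
An approximation algorithm would therefore recognize each unsatisfiable formula with probability at least $1/2$, without ever rejecting a satisfiable one. This gives $\NP\subseteq\mathbf{coRP}$, and hence $\NP=\ZPP$.
\end{proof}

\section{Reduction from the Hybrid Problem}

This section proves Theorem~\ref{t:red}.

\subsection{Main Ideas and Overview}

The strings $abcd$ and $cdab$ can be merged to $abcdab$ or to $cdabcd$. The first choice exposes $a$ and $b$ to further overlaps, and the second exposes $c$ and $d$. In~\cite{KS11} such a pair represents an equation with two variables. We let it represent a \emph{variable}, whose four equations are the four letters.

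An overlap uses two exposed copies of a letter, so a letter exposed an odd number of times wastes a copy. This parity test enforces the equations. An equation with two variables needs no strings of its own. An equation with three variables needs one small gadget, which exposes one more copy at whichever end is useful. These ideas give part $(iii)$.

For parts $(i)$ and $(ii)$ we replace the letters by long words, chosen so that $b$ and $c$ overlap almost completely, as do $d$ and $a$. This lowers the cost of a variable from five units to three. We must then prevent unwanted overlaps between different gadgets. We do so by arranging the intended overlaps in a forest and encoding positions in the forest at both ends of each word.

\subsection{Constructing $\cS_\cH$ from $\cH$}

\subsubsection{Ports and Polarities}

A \emph{port} of a variable is one of its four edges in the incidence graph. We use the following observation twice.

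\begin{lemma}\label{l:pair}
Divide the ports of each variable into two pairs. Form a multigraph on the equations in which each pair joins the equations of its two ports. This multigraph has $2n$ edges, $2n-m_3/2$ vertices, and at most $\kappa$ components.
\end{lemma}

\begin{proof}
The number of vertices follows from $4n=2m_2+3m_3$. All degrees are at least two, so every component contains a cycle. The ports of this cycle form a closed trail in the incidence graph, and different components use different ports.
\end{proof}

By Euler's theorem, every graph has an orientation in which indegree and outdegree differ by at most one at each vertex. Apply this to the incidence graph, and call the ports \emph{start ports} or \emph{end ports} according to their direction. Each variable has two ports of each kind, and each equation has at least one of each kind.

Next, give every port $f$ a \emph{polarity} $\pi(f)\in\{0,1\}$. The two start ports of a variable must have different polarities, and so must its two end ports. We want the polarities at each equation to sum to its right-hand side mod $2$. Exchanging the polarities of the two start ports of a variable, or of its two end ports, changes this sum at exactly two equations. These exchanges are the edges of a multigraph as in Lemma~\ref{l:pair}. Working from the leaves of a spanning forest towards the roots, we correct all equations except possibly the roots.

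Let $\cH^*$ arise from $\cH$ by replacing each right-hand side by the sum of the polarities, and put $u^*=u(\cH^*)$. At most $\kappa$ equations change, so
\begin{equation}\label{e:ustar}
|u^*-u|\le\kappa .
\end{equation}

We add an \emph{absorber} for each equation with three variables. It has a start port of polarity $1$ and an end port of polarity $0$, both belonging to that equation. Variables and absorbers are called \emph{gadgets}. When a gadget is given a value in $\{0,1\}$, its ports of that polarity are \emph{active}. There are always $2n+m_3$ active ports in total.

\begin{lemma}\label{l:parity}
An equation of $\cH^*$ is satisfied if and only if it has an even number of active ports, including that of its absorber if it has one.
\end{lemma}

\begin{proof}
Suppose that it has variables $x_1,\dots,x_k$ with ports $f_1,\dots,f_k$, where $k\in\{2,3\}$. Modulo $2$, the number of active ports is
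$\sum_j(x_j+\pi(f_j)+1)+(k-2)\equiv\sum_jx_j+\sum_j\pi(f_j)$.
\end{proof}

\subsubsection{Words Corresponding to Ports}

For $i\in\{0,1\}$, \emph{joint $i$} of a variable is the pair consisting of its start port of polarity $i$ and its end port of polarity $1-i$. Apply Lemma~\ref{l:pair} to the joints and choose a spanning tree in each component. Joints outside these trees are \emph{split}. Their number $c$ satisfies
\begin{equation}\label{e:split}
m_3/2\le c\le m_3/2+\kappa .
\end{equation}

We build a forest $F$ in which every port is represented by an edge. Begin with one vertex for each equation.
\begin{itemize}
\item For a joint that is not split, add one vertex and join it to the two equations of the joint. The two edges represent its two ports.
\item For a split joint, attach a new leaf to each of its two equations. Again the two edges represent its ports.
\item For an absorber, attach a new leaf to its equation. This edge represents both of its ports.
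\end{itemize}
Two ports of different gadgets share a vertex in $F$ exactly when they belong to the same equation.

Root each tree of $F$. For a port $f$, let $f^\uparrow$ be its endpoint nearer to the root and $f^\downarrow$ its other endpoint. Introduce two letters $l_v,r_v$ for each vertex $v$. If $v_1,\dots,v_k=v$ is the path from the root to $v$, put
\[
L(v)=l_{v_k}\cdots l_{v_1},\qquad R(v)=r_{v_1}\cdots r_{v_k}.
\]
A \emph{block} is the word $B=0^\ell$, where $0$ is a new letter and $\ell$ is fixed below. For a start port $f'$ and an end port $f$, define
\[
P(f')=L(f'^\uparrow)\,B\,R(f'^\downarrow),\qquad
Q(f)=L(f^\downarrow)\,B\,R(f^\uparrow).
\]

\begin{lemma}\label{l:tree}
Some nonempty suffix of $Q(f)$ is a prefix of $P(f')$ if and only if $f$ and $f'$ share a vertex in $F$. In that case this suffix is $L(f'^\uparrow)BR(f^\uparrow)$.
\end{lemma}

\begin{proof}
Such a word begins with an $l$-letter and ends with an $r$-letter, so it must be $L(f'^\uparrow)BR(f^\uparrow)$. Write $v\preceq w$ if $v$ lies on the path from the root to $w$. The word is a suffix of $Q(f)$ and a prefix of $P(f')$ exactly when
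\[
f'^\uparrow\preceq f^\downarrow\qquad\text{and}\qquad f^\uparrow\preceq f'^\downarrow .
\]
Suppose that both relations hold. If one is an equality, the edges meet. Otherwise $f'^\uparrow\preceq f^\uparrow\preceq f'^\uparrow$, and again they meet. Conversely, if the edges meet, then $f^\uparrow=f'^\uparrow$, $f^\downarrow=f'^\uparrow$ or $f^\uparrow=f'^\downarrow$. Each of these implies both relations.
\end{proof}

\subsubsection{Strings Corresponding to Gadgets}

Fix a gadget. Let $P_i$ and $Q_i$ be the words of its start port and its end port of polarity $i$. For an absorber, $P_0$ and $Q_1$ are empty. We define words $W_i$ with prefix $Q_{1-i}$ and suffix $P_i$ as follows.
\begin{itemize}
\item For a variable whose joint $i$ is split, $W_i=Q_{1-i}P_i$. It has two blocks.
\item For a variable whose joint $i$ is not split, $W_i$ is obtained by merging $Q_{1-i}$ and $P_i$ along the word in Lemma~\ref{l:tree}. It has one block.
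\item For an absorber, $W_1$ is obtained by merging $Q_0$ and $P_1$ in the same way, and $W_0$ is empty.
\end{itemize}
The gadget has two private letters $\#_0,\#_1$ and contributes to $\cS_\cH$ the two strings
\[
s_i=P_i\;\#_i\;W_{1-i}\;\#_{1-i}\;Q_{1-i}\qquad(i=0,1).
\]
Each contains both private letters once, and the two strings contain them in opposite orders. Hence no string of $\cS_\cH$ is a substring of another.

We choose $\ell$ to be the total number of occurrences of letters other than $0$ in $\cS_\cH$. This number does not depend on the block length and is $O(n^2)$. Counting blocks gives
\begin{equation}\label{e:total}
\sum_{s\in\cS_\cH}|s|=\ell\,(6n+3m_3+c+1).
\end{equation}

The \emph{weight} of an overlap is its number of blocks. There are two kinds of overlaps.

\medskip\noindent
\textbf{Internal overlaps.} The word $P_{1-i}\#_{1-i}Q_{1-i}$ is a suffix of $s_i$ and a prefix of $s_{1-i}$. It is their overlap, because any longer one would also have to align the unique occurrences of $\#_{1-i}$. Its weight is $2$ for a variable and $1$ for an absorber. We call the merge of $s_i$ and $s_{1-i}$, in this order, the \emph{$i$-alignment}. It begins with $P_i\#_i$ and ends with $\#_iQ_i$, so it exposes the ports of polarity $i$.

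\medskip\noindent
\textbf{External overlaps.} An overlap between different gadgets contains no private letter. It is therefore a suffix of a word $Q_i$ and a prefix of a word $P_j$. By Lemma~\ref{l:tree}, it has weight $1$ if these words belong to ports of the same equation, and otherwise it is empty.

\medskip
Let $w$ be the maximum total weight of the overlaps in an ordering of $\cS_\cH$. The overlaps of an ordering are prefixes of different strings, so together they contain at most $\ell$ letters other than $0$. Thus
\begin{equation}\label{e:weight}
w\le\comp(\cS_\cH)/\ell\le w+1 .
\end{equation}

\subsection{Constructing a Superstring from an Assignment}

\begin{lemma}\label{l:complete}
$w\ge3n+\frac32m_3-\frac12u^*-\kappa$.
\end{lemma}

\begin{proof}
Take an assignment violating $u^*$ equations of $\cH^*$. At each equation we choose the value of the absorber, if any, and pair active end ports with active start ports.

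An equation with two variables has one port of each kind. So no active port is left unpaired if it is satisfied, and one is left otherwise. At an equation with three variables, let $D$ be the number of active start ports minus the number of active end ports, without the absorber. Both kinds of ports are present, so $|D|\le2$. The absorber changes $D$ by $+1$ or $-1$, as we choose. If the equation is satisfied, then $D=\pm1$ and all active ports can be paired. Otherwise $D\in\{0,\pm2\}$ and all but one can be paired.

We obtain $(2n+m_3-u^*)/2$ pairs, each joining two different gadgets. Every gadget has at most one predecessor and one successor, so the pairs form paths and cycles. An absorber has only one active port and lies on no cycle. The cycles therefore give edge-disjoint closed trails in the incidence graph, and there are at most $\kappa$ of them. Delete one pair from each cycle, align each gadget according to its value, and list the paths in any order. The total weight is at least $2n+m_3+(2n+m_3-u^*)/2-\kappa$.
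\end{proof}

\subsection{Defining the Assignment}

\begin{lemma}\label{l:sound}
$w\le3n+\frac32m_3-\frac12u^*$.
\end{lemma}

\begin{proof}
Fix an ordering of $\cS_\cH$. Give a gadget the value $i$ if its string $s_i$ is immediately followed by its string $s_{1-i}$. Give all remaining gadgets the value $1$.

Each nonempty external overlap uses an end port and a start port of the same equation, and no port is used twice. If it uses an inactive port, charge it to the gadget of one such port. Charge each internal overlap to its own gadget. A gadget with an internal overlap exposes no inactive port. Hence each variable is charged weight at most $2$, and each absorber at most $1$.

The uncharged nonempty overlaps pair active ports within equations. By Lemma~\ref{l:parity}, at least $u^*$ equations have an odd number of active ports. So there are at most $(2n+m_3-u^*)/2$ such overlaps. Adding the charged weight, at most $2n+m_3$, proves the claim.
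\end{proof}

\subsection{Proof of Theorem~\ref{t:red}}

By Lemmas~\ref{l:complete} and~\ref{l:sound}, \eqref{e:ustar} and \eqref{e:weight},
\[
-\tfrac32\kappa\;\le\;\comp(\cS_\cH)/\ell-\big(3n+\tfrac32m_3-\tfrac u2\big)\;\le\;\tfrac12\kappa+1 .
\]
Together with \eqref{e:split} and \eqref{e:total}, this gives
\[
-\tfrac12\kappa\;\le\;\opt(\cS_\cH)/\ell-\big(3n+2m_3+\tfrac u2\big)\;\le\;\tfrac52\kappa+1 .
\]
Since $\kappa\ge1$, parts $(i)$ and $(ii)$ follow.

For part $(iii)$, keep the ports and polarities, but take one letter for each equation and use it as the word of all its ports. Then choose greedily a maximal family of edge-disjoint $4$-cycles in the incidence graph, and give each of their at most $4\kappa$ ports a fresh letter instead. A variable contributes to $\cS'_\cH$ the strings
\[
s_1=P_1Q_1P_0Q_0,\qquad s_0=P_0Q_0P_1Q_1 .
\]
The absorber of the equation with letter $g$ contributes $s_1=g\#g$ and $s_0=\#g\#$, where $\#$ is private. Every letter occurs at most $3\cdot2+3=9$ times.

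Adjacent letters of a string are distinct, and no two gadgets share two letters. So no string contains another, internal overlaps have length $2$, and every nonempty external overlap is a single letter shared by two ports of one equation. The proofs of Lemmas~\ref{l:complete} and~\ref{l:sound} now apply with lengths in place of weights. There are two changes: an absorber accounts for $2$ instead of $1$, and the fresh letters may destroy up to $4\kappa$ pairs. Therefore
\[
-5\kappa\le\comp(\cS'_\cH)-\big(3n+\tfrac52m_3-\tfrac12u^*\big)\le0 .
\]
The strings have total length $8n+6m_3$, and $(iii)$ follows from \eqref{e:ustar}. \qed

\section{The Hybrid Problem with Four Occurrences}

The usual amplifier guarantees that making all copies of a variable equal never increases the number of violated equations. Our graphs are not required to have this property. Instead we analyze the three amplifiers of an equation together. If two of them are far from constant, their violated equalities pay most of the required amount. If only one is, its deviating contacts also destroy equations that the majority values satisfy. By \eqref{e:bias}, such equations are about as frequent as those that the deviations repair.

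\subsection{The Amplifier}

Let $M$ be a multiple of $4$ and $N=dM$. Our amplifier is a bipartite multigraph with $N$ contacts of degree three and $3N/4$ checkers of degree four. The contacts are divided into $d$ \emph{groups} of size $M$. Lampis~\cite{L12}, following Berman and Karpinski, used the analogous graph with degrees four and five as an amplifier in the usual sense.

Let $U$ be a set containing a fraction $\mu\le1/2$ of the checkers. Its \emph{type} is the least $t\in\{0,\dots,4\}$ with $\mu\le(t+1)/10$. If the contact $c$ has $j$ edges to $U$, put
\[
\mathrm{cut}_c=\begin{cases}1&j\in\{1,2\},\\0&j\in\{0,3\},\end{cases}
\qquad\qquad
f_c=\begin{cases}1&j\ge2,\\0&j\le1.\end{cases}
\]
We attach the following constants to the types.
\[
\begin{array}{c|ccccc}
t&0&1&2&3&4\\\hline
p_t&1&0.785&0.619&0.475&0.349\\
q_t&0&0.034&0.084&0.153&0.241
\end{array}
\]

\begin{lemma}\label{l:amp}
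Fix $d$, $K$ and $\delta>0$. For all sufficiently large $M$ divisible by $4$, there is such a multigraph with $O_K(1)$ cycles of length at most $K$ and with the following property. For every set $U$ of type $t$ and all numbers $\rho_c\in\{\frac18,\frac12,1,2,4,8\}$ that are constant on each group,
\begin{equation}\label{e:amp}
\sum_c\big(\mathrm{cut}_c-f_c\log_8\rho_c\big)\;\ge\;-\sum_c\log_8(p_t+\rho_cq_t)-\delta N .
\end{equation}
\end{lemma}

\begin{proof}
We use a first moment bound in the configuration model, as in~\cite{B88}. Match the $3N$ half-edges of the contacts to those of the checkers uniformly at random. The expected number of cycles of length at most $K$ is $O_K(1)$, so the condition on cycles holds with probability at least $1/2$.

Inequality \eqref{e:amp} is trivial for empty $U$. Fix $\mu>0$ and $\rho$, put $\omega_c=-\log_8\rho_c\ge-1$, and let $X_U$ be the left side of \eqref{e:amp}. The contact half-edges matched to $U$ form a uniformly random set of size $3\mu N$. So for $0<\lambda<1$, the expectation $\E\lambda^{X_U}$ is the coefficient of $y^{3\mu N}$ in
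\[
\prod_c\big(1+3\lambda y+(3\lambda y^2+y^3)\lambda^{\omega_c}\big),
\]
divided by $\binom{3N}{3\mu N}$. Let $h(\mu)=-\mu\ln\mu-(1-\mu)\ln(1-\mu)$. The binomial coefficient is at least $e^{3Nh(\mu)}/(3N+1)$, and there are at most $e^{3Nh(\mu)/4}$ sets $U$ of density $\mu$. Summing over these sets, we get for every $y>0$
\[
\sum_U\E\lambda^{X_U}\le(3N+1)\prod_cA_c,\qquad
A_c=e^{-\Phi}\big(1+3\lambda y+(3\lambda y^2+y^3)\lambda^{\omega_c}\big),
\]
where $\Phi=\frac94h(\mu)+3\mu\ln y$.

\medskip\noindent
\textbf{Case $t\ge1$.} Take $\lambda=1/8$, so that $\lambda^{\omega_c}=\rho_c$, and take $y$ from the table below. Since $\Phi$ is concave in $\mu$, its minimum on $[t/10,(t+1)/10]$ is attained at an endpoint. The values of $\Phi$ in the table are rounded down.
\[
\begin{array}{c|c|cc|c|cc}
t&y&\Phi(\frac t{10})&\Phi(\frac{t+1}{10})&e^{-\Phi}\le&1+\frac38y&\frac38y^2+y^3\\[2pt]\hline
1&0.27&0.3386&0.3403&0.7128&1.10125&0.0470205\\
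2&0.44&0.6333&0.6355&0.5309&1.165&0.157784\\
3&0.63&0.9586&0.9598&0.3835&1.23625&0.3988845\\
4&0.86&1.3332&1.3333&0.2637&1.3225&0.913406
\end{array}
\]
Multiplying the last two columns by the bound on $e^{-\Phi}$ gives $A_c\le p_t+\rho_cq_t$.

\medskip\noindent
\textbf{Case $t=0$.} Put $\eta=\sqrt{\mu/(1-\mu)}\le1/3$, $y=\eta^{3/2}$ and $\lambda=y/2<1/8$. Then $e^\Phi=(1+\eta^2)^{9/4}$. As $\lambda^{\omega_c}\le1/\lambda$,
\[
A_c\le\frac{1+\frac{13}2\eta^3}{(1+\eta^2)^{9/4}}\le\frac{1+\frac{13}6\eta^2}{1+\frac94\eta^2}\le1 .
\]

In both cases $\lambda\le1/8$ and $\prod_cA_c\le\lambda^T$, where $T=-\sum_c\log_8(p_t+\rho_cq_t)$. By Markov's inequality, the probability that some $U$ of density $\mu$ has $X_U<T-\delta N$ is at most $(3N+1)8^{-\delta N}$. There are at most $6^dN$ choices of $(\mu,\rho)$, so the probability of any violation of \eqref{e:amp} tends to zero.
\end{proof}

The next lemma combines the estimates for three amplifiers.

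\begin{lemma}\label{l:triple}
For all types $t_1\le t_2\le t_3$ there is a pair $(r,r')\in\{(8,1),(8,8),(4,2),(2,1)\}$ such that $a_{t_1}a_{t_2}b_{t_3}\le1/8$, where
\[
a_t=(p_t+rq_t)(p_t+r'q_t),\qquad b_t=\frac1r\,(p_t+rq_t)\Big(p_t+\frac{q_t}{r'}\Big).
\]
\end{lemma}

\begin{proof}
Substituting the constants gives the following bounds.
\[
\begin{array}{l|c|ccc}
\text{case}&(r,r')&a_{t_1}\le&a_{t_2}\le&b_{t_3}\le\\\hline
t_3\le2&(8,1)&1&1&0.125\\
t_3\ge3,\ t_2=0&(8,8)&1&1&0.108\\
t_3\ge3,\ t_2\in\{1,2\}&(4,2)&1&0.786&0.155\\
t_2\ge3&(2,1)&1&0.491&0.246
\end{array}
\]
The product in each row is at most $0.125$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:det}}

Choose $\delta$ small in terms of $\epsilon$, and let $\cE$ be as in Theorem~\ref{t:hastad}. Put $K=\lceil1/\delta\rceil$ and let $M$ be a sufficiently large constant divisible by $4$. We find the graph of Lemma~\ref{l:amp} by exhaustive search.

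\medskip\noindent
\textbf{The instance.} Replace each $v\in V$ by a copy of this graph. Its vertices are variables of $\cH$, and each edge is an equation stating that its ends are equal. Associate its $d$ groups with the $d$ equations of $\cE$ containing $v$. For each $e\in\cE$, add $M$ copies of $e$, written on the contacts of its three groups so that each contact is used once. The instance is $4$-regular. With $\nu=Mm/4$, it has $12\nu$ contacts, $9\nu$ checkers, $m_2=36\nu$ and $m_3=4\nu$.

To control $\kappa$, insert the copies one at a time. Whenever possible, use three unused contacts at pairwise distance more than $K$ in the current incidence graph. Balls of radius $K$ have at most $4^{K+1}$ vertices, so this succeeds for all but $O_K(1)$ exceptional copies of each equation. A cycle of length at most $K$ lies within one amplifier or passes through an exceptional copy. The incidence graph has $84\nu$ edges and maximum degree four. Hence
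\[
\kappa\le O_K(m)+84\nu/K=O(\delta\nu)
\]
for large $M$.

\medskip\noindent
\textbf{The YES case.} Give all vertices of the amplifier of $v$ the value of $v$ in an optimal assignment for $\cE$. This violates at most $\delta mM=4\delta\nu$ equations.

\medskip\noindent
\textbf{The NO case.} Take an optimal assignment for $\cH$. We may assume that every contact agrees with the majority of its three neighbors, counted with multiplicity. Indeed, flipping a contact that disagrees repairs at least two of its four equations, and it changes no checker.

Let $\xi_v\in\{\pm1\}$ be a majority value of the checkers of $v$. Let $U_v$ be the set of its checkers with the other value, and let $t_v$ be the type of $U_v$. A contact $c$ of $v$ lies in exactly $\mathrm{cut}_c$ violated equalities, and it differs from $\xi_v$ exactly when $f_c=1$.

Consider $e\in\cE$. Order its variables so that their types satisfy $t_1\le t_2\le t_3$, and take $(r,r')$ from Lemma~\ref{l:triple}. Let a copy of $e$ have contacts $c_1,c_2,c_3$ in this order, and let $I\in\{0,1\}$ indicate that the copy is violated. Note that $\log_8r$ and $\log_8r'$ lie in $[0,1]$.
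\begin{itemize}
\item If $\xi$ violates $e$, then $I\ge(1-f_{c_1}-f_{c_2}-f_{c_3})\log_8r$. On the three groups of $e$ we set $\rho=r$.
\item If $\xi$ satisfies $e$, then $I\ge(f_{c_3}-f_{c_1}-f_{c_2})\log_8r'$. On the three groups of $e$ we set $\rho=r',\,r',\,1/r'$, respectively.
\end{itemize}
In both cases the coefficient of $f_c$ is $-\log_8\rho_c$. Sum these inequalities over all copies, add the violated equalities, and apply \eqref{e:amp} to each amplifier. Since $|V|N=3mM$, we obtain
\begin{equation}\label{e:sum}
u(\cH)\ge M\sum_{e\in\cE}\gamma_e-3\delta mM .
\end{equation}
Here, for an equation with types $\mathbf t=(t_1,t_2,t_3)$, the number $\gamma_e$ equals
\begin{align*}
\gamma^-_{\mathbf t}&=\log_8r-\sum_{j=1}^3\log_8(p_{t_j}+rq_{t_j})&&\text{if $\xi$ violates $e$,}\\
\gamma^+_{\mathbf t}&=-\sum_{j=1}^2\log_8(p_{t_j}+r'q_{t_j})-\log_8(p_{t_3}+q_{t_3}/r')&&\text{if $\xi$ satisfies $e$.}
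\end{align*}
These are absolute constants, and Lemma~\ref{l:triple} says that $\gamma^+_{\mathbf t}+\gamma^-_{\mathbf t}\ge1$.

Among the equations with types $\mathbf t$, let $\Delta_{\mathbf t}$ be the number satisfied by $\xi$ minus the number violated. Substituting $\tau_v=z_{t_v}\xi_v$ in \eqref{e:bias} gives
\[
\Big|\sum_{t_1\le t_2\le t_3}\Delta_{\mathbf t}\,z_{t_1}z_{t_2}z_{t_3}\Big|\le2\delta m
\qquad\text{for all }(z_0,\dots,z_4)\in[-1,1]^5 .
\]
All norms on the space of cubic forms in five variables are equivalent, so $|\Delta_{\mathbf t}|=O(\delta m)$ for each $\mathbf t$. Consequently
\[
\sum_e\gamma_e\ge\frac m2+\sum_{\mathbf t}\Delta_{\mathbf t}\,\frac{\gamma^+_{\mathbf t}-\gamma^-_{\mathbf t}}2\ge\frac m2-O(\delta m).
\]
By \eqref{e:sum}, $u(\cH)\ge(2-O(\delta))\nu$. \qed

\subsection{Proof of Theorem~\ref{t:rand}}

We now assign the occurrences of a variable to its copies at random. Randomized degree reduction of this kind goes back to Trevisan~\cite{T01}. It allows a single first moment bound for the whole instance. Put
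\[
\lambda=\frac3{26},\qquad\theta=\frac{1-\lambda}{1+\lambda}=\frac{23}{29},\qquad\text{so that }2\theta^3<1 .
\]
Choose $\delta$ small, and reduce the formula to a system $\cE$ as in Theorem~\ref{t:hastad}. Then choose constants $K\ge1/\delta$ and $M$, in this order, sufficiently large.

\medskip\noindent
\textbf{The instance.} Let $G$ be a cubic graph of girth more than $K$ with $2k$ vertices, where $14k=dM=:N$. Such graphs exist for arbitrarily large $M$ divisible by $14$: take disjoint copies of one cubic graph of large girth. Subdivide each edge of $G$ twice. The result has $8k$ vertices and $9k$ edges. Give each vertex of degree three one \emph{slot} and each vertex of degree two two slots. There are $N$ slots in total.

Replace each $v\in V$ by a copy of this graph, again reading edges as equalities. Take $M$ copies of each equation of $\cE$. Independently for each $v$, assign the $N$ occurrences of $v$ to its $N$ slots by a uniformly random bijection. This gives a $4$-regular instance with the stated numbers of variables and equations, where $\nu=Mm/14$. In the YES case it always satisfies $u\le14\delta\nu$.

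Every cycle of length at most $K$ in the incidence graph passes through an equation with three variables. Revealing the neighborhood of radius $K$ of such an equation takes $O_K(1)$ random choices, and each closes a cycle of length at most $K$ with probability $O_K(1/M)$. For large $M$, with probability at least $0.9$, at most $\delta\nu$ of these equations lie on such cycles. We test this condition and report failure if it does not hold. If it holds, then $\kappa\le\delta\nu+96\nu/K=O(\delta\nu)$.

\medskip\noindent
\textbf{The NO case.} For an assignment $\phi$, let $\mathrm{viol}(\phi)$ be the number of violated equations. Put $\chi_g=1$ if the equation $g$ is satisfied and $\chi_g=-1$ otherwise. Then
\[
Z:=\sum_\phi\lambda^{\mathrm{viol}(\phi)}=(1+\theta)^{-41\nu}\sum_\phi\prod_g(1+\theta\chi_g).
\]

We first bound the factors of the equations with three variables. Fix $\phi$, and let $\tau_v$ be the average of its values $\pm1$ over the slots of $v$. The values at the occurrences of $v$ are distributed as $N$ independent signs of mean $\tau_v$, conditioned on having sum $N\tau_v$. This is the most likely sum, so the condition has probability at least $1/(N+1)$. All factors are positive, and thus
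\[
\E\prod_{|g|=3}(1+\theta\chi_g)
\le(N+1)^{|V|}\prod_{e\in\cE}\Big(1+\theta\sigma_e\prod_{v\in e}\tau_v\Big)^M
\le(N+1)^{|V|}e^{2\delta mM}.
\]
The last step uses $1+z\le e^z$ and \eqref{e:bias}. For large $M$ the bound is $e^{O(\delta\nu)}$, uniformly in $\phi$.

The equalities are not random. Expand their product and sum over $\phi$. Only the sets of edges with all degrees even survive, and these are unions of disjoint cycles. The copies of $G$ contain at most $3\cdot2^{j-1}n$ cycles of length $j$, and subdivision triples their length. Hence
\[
\sum_\phi\prod_{|g|=2}(1+\theta\chi_g)\le2^n\exp\Big(\sum_{j>K}3\cdot2^{j-1}n\,\theta^{3j}\Big)\le2^{24\nu}e^{\delta\nu}
\]
for large $K$, because $2\theta^3<1$.

Combining the two bounds with Markov's inequality, we get
\[
\Pr[u\le3.383\,\nu]\le\lambda^{-3.383\nu}\,\E Z
\le\exp\Big(\nu\big(3.383\ln\tfrac{26}3+24\ln2-41\ln\tfrac{52}{29}+O(\delta)\big)\Big).
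\]
Here $3.383\ln\frac{26}3<7.3056$ and $41\ln\frac{52}{29}-24\ln2>7.3063$. For small $\delta$ and large $M$, the probability is therefore below $0.1$. With probability at least $0.8$, the algorithm outputs an instance with $u\ge3.383\,\nu$. \qed

\section{Concluding Remarks}

The constant $2$ in Theorem~\ref{t:det} cannot be raised for the instances that we construct. Giving each amplifier one random value violates $2\nu$ equations in expectation. However, Theorem~\ref{t:red} turns any better gap for $4$-regular systems with few short cycles into better bounds for all three problems. In particular, a deterministic version of Theorem~\ref{t:rand} would give Corollary~\ref{c:rand} under $\mathbf P\neq\NP$. Our results do not determine the approximation threshold of the Shortest Superstring problem, and the distance to the upper bound $2$ remains large.

\end{document}
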